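\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\df}[1]{\textsl{#1}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Points and Curves on Tropical Calabi--Yau Varieties]{Points and Curves on Tropical Calabi--Yau Varieties}
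\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Chow group of points of any compact integral affine manifold with singularities in codimension two. Under natural conditions on the holonomy this group splits canonically. We deduce the tropical Beauville--Voisin theorem for Calabi--Yau varieties of every dimension, the tropical form of Voisin's conjectures on zero-cycles of hyperk\"ahler varieties, and an integral Hodge theorem for tropical curves.
\end{abstract}

\maketitle

\section{Introduction}

The tropical counterpart of a Calabi--Yau variety is a compact manifold $B$ that carries an integral affine structure outside a subset of codimension two. Such spaces are at the centre of the approaches to mirror symmetry of Kontsevich and Soibelman \cite{KS} and of Gross and Siebert \cite{GS}. Allermann and Rau \cite{AR} defined tropical cycles, their intersection product and their rational equivalence, and the Chow groups of $\RR^n$ were determined in \cite{AHR}. It is natural to ask what these groups are for $B$.

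Algebraic geometry predicts a rather special answer. On a K3 surface the group of zero-cycles is very large, yet all intersections of curves are multiples of a single class \cite{BV}. The corresponding statement holds for general Calabi--Yau hypersurfaces and complete intersections \cite{V1,F} and is, as far as we know, open for arbitrary Calabi--Yau varieties. For hyperk\"ahler varieties Beauville \cite{B} expects the Chow groups to split canonically into pieces governed by cohomology. For zero-cycles Voisin \cite{V2} conjectures that the splitting comes from the dimensions of the orbits under rational equivalence. In this paper we prove the tropical versions of these statements about zero-cycles, in all dimensions and without prescribing local models for the singularities.

The paper has three parts. In the first part (sections \ref{sec-local} - \ref{sec-rateq}) we attach to a point with coordinates $x_1,\dots,x_n$ the exterior products $x_{i_1}\wedge\dots\wedge x_{i_k}$, formed over $\QQ$. We show that these, taken modulo holonomy, are a complete invariant for rational equivalence (theorem \ref{thm-coinv}). In the second part (sections \ref{sec-split} - \ref{sec-hk}) we find that $B$ has a canonical origin modulo its periods, provided that the holonomy is semisimple and there are no one-forms. This origin splits the Chow group (theorem \ref{thm-split}). For irreducible holonomy the result is
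$$A_0(B)\;\cong\;\ZZ\oplus\bigoplus_{k\geq 2}\Hom\big(\Omega^k(B),\ext^k(\RR/\Pi)\big),$$
where $\Omega^k(B)$ is the space of tropical $k$-forms and $\Pi\subseteq\RR$ is a finite-dimensional $\QQ$-vector space of periods. From it we derive the Beauville--Voisin theorem (theorem \ref{thm-bv}) and Voisin's description of the splitting (theorem \ref{thm-voisin}). In the third part (section \ref{sec-curves}) the same origin is used to decide which integral homology classes of the smooth locus contain a tropical curve (theorem \ref{thm-curves}). On a Calabi--Yau variety of dimension at least three every class does. All these theorems are about tropical spaces, and we do not prove the algebraic conjectures. Nor do we determine the Chow groups in positive dimension. As in \cite{AR}, our cycles may have weights of both signs.

Several earlier articles are related to ours. Sheridan and Smith \cite{SS} and Mu\~niz-Brea \cite{MB} used tropical forms to show that Chow groups of points of affine manifolds without singularities are infinite-dimensional. Our local calculation follows the pattern of Bloch's work on Pontryagin products of zero-cycles \cite{Bl}, and invariants in exterior powers of $\RR$ over $\QQ$ are familiar from flat surfaces \cite{KSm}. The idea of studying an affine manifold through the Zariski closure of its holonomy is taken from Goldman and Hirsch \cite{GH}. The obstruction in section \ref{sec-curves} is the eigenwave of Mikhalkin and Zharkov \cite{MZ}. That its kernel consists of classes of cycles is the tropical Hodge conjecture, which goes back to Kontsevich \cite{Z}. It was proved for divisors on tropical manifolds in \cite{JRS} and, with rational coefficients, for rationally triangulable smooth projective tropical varieties in \cite{AP}. The homology of affine manifolds with singularities is studied in \cite{RS,Ru}, where the cycles are not required to be straight.

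\section{Points and forces in $\RR^n$} \label{sec-local}

Throughout, $N$ is a lattice of rank $n\geq 2$ with dual lattice $M$, and $V:=N\otimes\RR$. Coordinates refer to a basis $e_1,\dots,e_n$ of $N$. Tensor products and exterior powers are taken over $\ZZ$. For $k\geq1$ the group $\ext^k\RR$ agrees with the exterior power over $\QQ$, and $\ext^0\RR=\ZZ$.

\begin{construction}[The exponential] \label{constr-exp}
We make $\ext N\otimes\ext\RR$ into a ring by $(a\otimes s)(b\otimes t):=(a\wedge b)\otimes(s\wedge t)$ and put
$$E^k:=\ext^kN\otimes\ext^k\RR,\qquad E:=\bigoplus_{k\geq0}E^k,\qquad F^k:=\ext^{k+1}N\otimes\ext^k\RR,\qquad F:=\bigoplus_{k\geq0}F^k.$$
Then $E$ is a commutative ring with $E^0=\ZZ$ and $E^1=V$, and $F$ is a right $E$-module with $F^0=N$. The parts $E^+$ and $F^+$ of positive degree are $\QQ$-vector spaces. For $x\in V$ let
$$\exp(x):=\sum_k\frac{x^k}{k!}=\prod_i(1+e_i\otimes x_i)=\sum_{i_1<\dots<i_k}(e_{i_1}\wedge\dots\wedge e_{i_k})\otimes(x_{i_1}\wedge\dots\wedge x_{i_k}).$$
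We have $\exp(x+y)=\exp(x)\exp(y)$, and for $v\in N$ and $t\in\RR$
\begin{equation}\label{eq-line}
\exp(x+tv)=\exp(x)+(v\otimes t)\exp(x).
\end{equation}
In particular $v\exp(x)\in F$ and $(v\otimes s)\exp(x)\in E$ do not change when $x$ moves in direction $v$. An affine map $\gamma(x)=gx+a$ with $g\in\GL(N)$ and $a\in V$ acts on $E$ and on $F$ by
$$\gamma\cdot e:=g(e)\exp(a),$$
so that $\gamma\cdot\exp(x)=\exp(\gamma(x))$.
\end{construction}

\begin{lemma}[Points] \label{lemma-points}
Let $U\subseteq V$ be non-empty, open and connected.
\begin{enumerate}
\item[(a)] The elements $\exp(x)$ with $x\in U$ generate the group $E$.
\item[(b)] Let $f$ be a map from $U$ to an abelian group $D$. Assume that every point of $U$ has a neighborhood on which, for some $\varepsilon>0$ and all $0<s,t<\varepsilon$ and $i\neq j$,
\begin{align}
f(x)-f(x+se_i)-f(x+te_i)+f(x+se_i+te_i)&=0,\label{eq-r1}\\
f(x)-f(x+te_i)-f(x+te_j)+f(x+te_i+te_j)&=0.\label{eq-r2}
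\end{align}
Then $f=\lambda\circ\exp$ for a unique homomorphism $\lambda:E\to D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I\subseteq\RR$ be a bounded open interval. Divide the free abelian group $\ZZ[I]$ by the relations (\ref{eq-r1}) whose four points lie in $I$. In the quotient $d(t):=[x+t]-[x]$ is independent of $x$ and additive for small positive $t$, so it extends to a homomorphism on $\RR$. It follows that $[x]\mapsto(1,x)$ identifies the quotient with $\ZZ\oplus\RR$.

For a box $Q=I_1\times\dots\times I_n$ the quotient of $\ZZ[Q]=\bigotimes_i\ZZ[I_i]$ by the relations (\ref{eq-r1}) is therefore
$$(\ZZ\oplus\RR)^{\otimes n}=\bigoplus_{J\subseteq\{1,\dots,n\}}\RR^{\otimes J}.$$
Relation (\ref{eq-r2}) becomes the tensor with $(0,t)$ in the places $i$ and $j$ and with $(1,x_k)$ in all other places $k$. The elements $(1,x_k)$ generate $\ZZ\oplus\RR$, and every $t\otimes t$ is an integer multiple of one with $t$ small and positive. So these relations turn $\RR^{\otimes J}$ into $\ext^{|J|}\RR$. Hence $[x]\mapsto\exp(x)$ identifies the quotient of $\ZZ[Q]$ by both kinds of relations with $E$.

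This proves (a), and it proves (b) on small boxes. By (a) the homomorphisms belonging to two overlapping boxes agree. As $U$ is connected, (b) follows.
\end{proof}

\begin{definition}[Forces and bars] \label{def-forces}
Let $U\subseteq V$ be open. A \df{force system} in $U$ is an element of $\ZZ[U]\otimes N$. A \df{bar} in $U$ is a symbol $[x,x+tv]\otimes v$ with $v\in N$ and $t\in\RR$ such that the oriented segment $[x,x+tv]$ lies in $U$. Its \df{boundary} is the force system $[x+tv]\otimes v-[x]\otimes v$.
\end{definition}

\begin{lemma}[Forces] \label{lemma-forces}
Let $U\subseteq V$ be non-empty, open and convex. Then the map
$$\ZZ[U]\otimes N\longrightarrow F,\qquad [x]\otimes v\longmapsto v\exp(x)$$
is surjective, and its kernel is generated by the boundaries of bars in $U$.
\end{lemma}
\begin{proof}
The map is surjective by lemma \ref{lemma-points} (a), and it kills boundaries by (\ref{eq-line}). Let $D$ be the group of force systems modulo boundaries and let $f(x,v)\in D$ be the class of $[x]\otimes v$. It suffices to find $\lambda:F\to D$ with $f(x,v)=\lambda(v\exp(x))$.

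For $u,w\in N$ and small $t$ we have
$$f(x,u)+f(x,w)=f(x+tu+tw,u+w)=f(x+tw,u)+f(x+tu,w),$$
that is,
$$f(x+tu,w)-f(x,w)=f(x,u)-f(x+tw,u).$$
The right hand side does not change when $x$ moves in direction $u$, and it is additive in $u$. These two facts are the equations (\ref{eq-r1}) and (\ref{eq-r2}) for $f(\,\cdot\,,w)$. By lemma \ref{lemma-points} there is a homomorphism $\widetilde\lambda:N\otimes E\to D$ with $f(x,v)=\widetilde\lambda(v\otimes\exp(x))$.

By (\ref{eq-line}), $\widetilde\lambda$ kills $v\otimes((v\otimes t)\exp(x))$ for all small $t$ and all $x$ in a small box. So it kills $v\otimes((v\otimes t)e)$ for all $t\in\RR$ and $e\in E$. These elements generate the kernel of the multiplication map $N\otimes E\to F$, and thus $\widetilde\lambda$ factors through $F$.
\end{proof}

\section{Affine manifolds with singularities} \label{sec-spaces}

We now introduce the spaces we work with and extend the basic definitions of \cite{AR} to them.

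\begin{definition}[Affine manifolds with singularities] \label{def-B}
An \df{affine manifold with singularities} is a compact connected $n$-dimensional piecewise linear manifold $B$ without boundary, together with
\begin{enumerate}
\item[(a)] the structure of a finite polyhedral complex whose cells are rational polytopes, glued by integral affine isomorphisms,
\item[(b)] a subcomplex $\Delta$ of codimension at least two, and
\item[(c)] an atlas on $B_0:=B\setminus\Delta$ with transition maps in $V\rtimes\GL(N)$ that induces the given integral affine structure on every $n$-cell.
\end{enumerate}
Here a polytope is \df{rational} if its faces have rational directions. Its vertices may be arbitrary real points. The $n$-cells are called \df{facets}.
\end{definition}

From now on $B$ denotes such a space.

\begin{construction}[Holonomy] \label{constr-holonomy}
Fix an integral affine embedding of one facet into $V$. Continuing it across $(n-1)$-cells we obtain embeddings of all facets, which we call their \df{charts}. The charts of a given facet form one orbit of the \df{holonomy group} $\Gamma\subseteq V\rtimes\GL(N)$ of $B_0$. This group is finitely generated. We write its elements as $\gamma(x)=g_\gamma x+a_\gamma$ and denote by $G\subseteq\GL(N)$ the group of linear parts. The space of \df{tropical $k$-forms} is
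$$\Omega^k(B):=(\ext^kM_\QQ)^G.$$
We call $B$ \df{semisimple} if the $G$-module $N_\QQ$ is semisimple, and \df{irreducible} if the $G$-module $N_\CC$ is irreducible. An irreducible $B$ is semisimple and has $\Omega^1(B)=0$.

Let $x\in B$ be any point, possibly in $\Delta$. As $B$ is a manifold, any two facets containing $x$ are joined by a chain of facets and $(n-1)$-cells containing $x$. Continuing a chart along such chains gives a \df{system of charts at $x$}. They all send $x$ to the same point of $V$. The chart of a facet in this system is unique up to the \df{local holonomy group} $\Gamma_x\subseteq\Gamma$, which fixes pointwise the image of the smallest cell containing $x$. We set
$$K_x:=\sum_{\gamma\in\Gamma_x}(g_\gamma-1)N_\QQ .$$
For $x\in B_0$ this space is zero.
\end{construction}

\begin{definition}[Tropical cycles] \label{def-cycles}
A \df{tropical $k$-cycle} in $B$ is a system of integer weights $w(\sigma)$ on the $k$-cells of a subdivision of $B$ into rational polytopes, considered up to refinement, that satisfies the following \df{balancing condition}. Let $\tau$ be a $(k-1)$-cell with lattice $N_\tau$, and let $x$ be a point of its relative interior. In a system of charts at $x$ let $v_{\sigma/\tau}\in N$ represent the primitive normal vector of $\sigma$ relative to $\tau$. Then
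$$\sum_{\sigma>\tau}w(\sigma)\,v_{\sigma/\tau}\;\in\;(N_\tau)_\QQ+K_x .$$
A $1$-cycle is called a \df{tropical curve}.
\end{definition}

\begin{remark}
The annihilator of $K_x$ consists of the differentials of the affine functions with rational slopes defined near $x$. So this is the usual balancing condition with respect to the affine functions of $B$. On $B_0$ it is the condition of \cite{AR}. At a focus-focus point of a surface it allows a curve to end in the invariant direction.
\end{remark}

\begin{definition}[Rational equivalence] \label{def-rateq}
A \df{rational function} on $B$ is a continuous function $\varphi$ that is affine with integer slopes on the cells of a rational subdivision. For a tropical curve $C$ the weight of a point $x$ in $\varphi\cdot C$ is the weighted sum of the slopes of $\varphi$ along the edges of $C$ leaving $x$. The \df{Chow group of points} $A_0(B)$ is the group of $0$-cycles modulo the subgroup generated by all $\varphi\cdot C$.
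\end{definition}

All rational functions on $B$ are bounded, so this is the definition of \cite[section 8]{AR}.

\section{Rational equivalence} \label{sec-rateq}

We write $E_\Gamma$ for the coinvariants, i.e.\ the quotient of $E$ by the subgroup generated by all $\gamma\cdot e-e$. By construction \ref{constr-holonomy} the class of $\exp(x)$ in $E_\Gamma$ is the same in all charts of all facets containing $x$. We thus obtain a homomorphism $\exp$ from $0$-cycles to $E_\Gamma$.

\begin{proposition}[Reciprocity] \label{prop-reciprocity}
For every tropical curve $C$ and every rational function $\varphi$ we have $\exp(\varphi\cdot C)=0$ in $E_\Gamma$.
\end{proposition}
\begin{proof}
Subdivide $C$ so that $\varphi$ is affine on each edge. Consider an edge of weight $w$ from $x$ to $y=x+\ell v$, with $v$ primitive, on which $\varphi$ has slope $a$. It contributes $wa([x]-[y])$ to $\varphi\cdot C$. Since $a\ell=\varphi(y)-\varphi(x)$, equation (\ref{eq-line}) gives
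$$wa\big(\exp(x)-\exp(y)\big)=\big(wv\otimes\varphi(x)\big)\exp(x)+\big((-wv)\otimes\varphi(y)\big)\exp(y).$$
The class in $E_\Gamma$ of each of the two summands is independent of the chart. So we may collect them by vertices, using a system of charts at each vertex, and get
$$\exp(\varphi\cdot C)=\sum_x\big(b_x\otimes\varphi(x)\big)\exp(x),$$
where $b_x$ is the weighted sum of the primitive vectors leaving $x$. By the balancing condition $b_x$ is a sum of vectors $(g_\gamma-1)u$ with $\gamma\in\Gamma_x$ and $u\in N_\QQ$. As $\gamma$ fixes $x$, we have
$$\big((g_\gamma-1)u\otimes t\big)\exp(x)=(\gamma-1)\cdot\big((u\otimes t)\exp(x)\big)$$
for all $t\in\RR$, and this is zero in $E_\Gamma$.
\end{proof}

To produce rational equivalences we need a supply of compact curves. One example will be enough.

\begin{example}[The braced square] \label{example-square}
Choose coordinates $y_1,\dots,y_n$ centered at a point $x$ and consider the square $[0,L]e_1+[0,L]e_2$. Give its four sides the weight $1$ and its two diagonals the weight $-1$. The resulting graph $C$ is balanced. For $0<s\leq t<L/2$ and an integer $K\geq1$ let
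\begin{align*}
\varphi&:=\max\Big\{0,\;\min\{y_1,\,s,\,s+t-y_1\}-K\sum_{i\geq2}|y_i|\Big\},\\
\psi&:=\max\Big\{0,\;t-\max_i|y_i|\Big\}.
\end{align*}
Both functions have compact support. On $C$ the function $\varphi$ is non-zero only on the side $[0,L]e_1$, and $\psi$ is non-zero only on the three edges at $x$. We find
\begin{align*}
\varphi\cdot C&=[x]-[x+se_1]-[x+te_1]+[x+se_1+te_1],\\
-\psi\cdot C&=[x]-[x+te_1]-[x+te_2]+[x+te_1+te_2].
\end{align*}
\end{example}

\begin{theorem}[The Chow group of points] \label{thm-coinv}
For every affine manifold with singularities $B$ the map $\exp:A_0(B)\to E_\Gamma$ is an isomorphism.
\end{theorem}
\begin{proof}
The map is well-defined by proposition \ref{prop-reciprocity} and surjective by lemma \ref{lemma-points} (a).

We claim that the points of $B_0$ generate $A_0(B)$. Let $x\in\Delta$ and let $\sigma$ be a facet containing $x$. Choose a basis of $N$ such that $e_1$ and $e_2$ point from $x$ into the interior of $\sigma$. For $L$ small and $K$ large, the curve $C$ and the support of the function $\varphi$ of example \ref{example-square} lie in the union of $\{x\}$ and the interior of $\sigma$. Extending $\varphi$ by zero, we see that $[x]$ is equivalent to a combination of interior points of $\sigma$.

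Now apply example \ref{example-square}, with $L$ small, in the charts of $B_0$. It shows that $x\mapsto[x]\in A_0(B)$ satisfies (\ref{eq-r1}) and (\ref{eq-r2}). By lemma \ref{lemma-points} there is, near each point and in each chart, a unique homomorphism $\lambda:E\to A_0(B)$ with $[x]=\lambda(\exp(x))$. By uniqueness $\lambda$ stays the same when the chart is continued along a path. Continuing along loops we obtain $\lambda(\gamma\cdot e)=\lambda(e)$ for all $\gamma\in\Gamma$. So $\lambda$ is defined on $E_\Gamma$, and by the claim it is a left inverse of $\exp$.
\end{proof}

\begin{remark}
In \cite{AHR} rational equivalence is generated by functions on abstract curves mapping to the ambient space. The proof of proposition \ref{prop-reciprocity} uses neither that $C$ is embedded nor that $\varphi$ extends to $B$. So by theorem \ref{thm-coinv} both definitions give the same group $A_0(B)$.
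\end{remark}

\section{The splitting of the Chow group} \label{sec-split}

The translation parts $a_\gamma$ prevent the grading of $E$ from descending to $E_\Gamma$. The next lemma removes this difficulty.

\begin{lemma}[The origin] \label{lemma-origin}
Let $B$ be semisimple.
\begin{enumerate}
\item[(a)] There is a smallest $G$-stable $\QQ$-subspace $T\subseteq V$ such that $\Gamma$ has a fixed point in $V/T$. It has finite dimension. If $\Omega^1(B)=0$, the fixed point is unique.
\item[(b)] Choose the origin of $V$ above a fixed point, so that $a_\gamma\in T$ for all $\gamma\in\Gamma$. Then for $X=E^+$ and for $X=F^+$ we have
$$X_\Gamma=(X/XT)_G,$$
where $XT$ is spanned by the products $eu$ with $e\in X$ and $u\in T$. In particular $X_\Gamma$ is graded.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): As $\Gamma$ is finitely generated, all $a_\gamma$ lie in $W=N\otimes W_0$ for some finite-dimensional $\QQ$-subspace $W_0\subseteq\RR$. Let $H$ be the Zariski closure of $\Gamma$ in the algebraic group $W\rtimes\GL(N_\QQ)$ over $\QQ$. It does not change if we enlarge $W_0$. The translations in $H$ form an algebraic subgroup of $W$, hence a linear subspace $T$, and $T$ is $G$-stable.

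The quotient $H/T$ is the Zariski closure of $G$. It has the faithful semisimple representation $N_\QQ$. So it is reductive, and all its algebraic representations are semisimple. It acts by affine maps on $W/T$, that is, linearly on $W/T\oplus\QQ$. An invariant complement of $W/T$ gives a fixed point.

If $\Gamma$ fixes the class of $p$ modulo a $G$-stable subspace $T'$, we may assume $p\in W$. Then $H$ fixes the class of $p$ modulo $T'\cap W$, which implies $T\subseteq T'$. Finally, if $\Omega^1(B)=0$, then $N_\QQ$ has no trivial summand. The same then holds for $V/T$, so the fixed point is unique.

(b): The space $X$ is a union of finite-dimensional algebraic representations of $W\rtimes\GL(N_\QQ)$. Since $\Gamma$ is dense in $H$, the group $H(\QQ)$ acts trivially on $X_\Gamma$. For $e\in X$ and $u\in T$ the element $e(\exp(ju)-1)$ therefore vanishes in $X_\Gamma$ for all $j\in\ZZ$. This is a polynomial in $j$ with linear coefficient $eu$. Hence $XT$ maps to zero in $X_\Gamma$. On $X/XT$ an element $\gamma$ acts through $g_\gamma$, because $a_\gamma\in T$.
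\end{proof}

From now on we always choose the origin as in (b).

\begin{construction}[Periods and reduced coordinates] \label{constr-periods}
Let $B$ be irreducible. By Schur's lemma $T=N\otimes\Pi$ for a unique finite-dimensional $\QQ$-subspace $\Pi\subseteq\RR$, which we call the space of \df{periods}. For a point $x$ in a chart let $\bar x$ be its image in $N\otimes\RR/\Pi$. A change of chart acts on $\bar x$ by its linear part only. We view $\bar x$ as a linear map $M_\QQ\to\RR/\Pi$ and extend it to the exterior algebras. This gives a multiplicative evaluation map
$$\ext^kM_\QQ\longrightarrow\ext^k(\RR/\Pi),\qquad\alpha\longmapsto\alpha(\bar x)\qquad(k\geq1).$$
If $\alpha\in\Omega^k(B)$, then $\alpha(\bar x)$ depends only on the point $x\in B$.
\end{construction}

\begin{remark} \label{rem-dense}
We have $\Pi\neq0$. Otherwise $\Gamma$ would be linear, and the vector field $\sum_ix_i\,\partial/\partial x_i$ would be the same in all charts. Its divergence is $n$. Adding up the divergence theorem over all facets, the boundary terms would cancel and $B$ would have volume zero. Hence $N\otimes\Pi$ is dense in $V$, and $\bar x$ takes all values in $N\otimes\RR/\Pi$ on every open subset of a chart.
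\end{remark}

\begin{theorem}[Splitting] \label{thm-split}
\begin{enumerate}
\item[(a)] Let $B$ be semisimple with $\Omega^1(B)=0$. Then there is a canonical decomposition
$$A_0(B)=\ZZ o\oplus\bigoplus_{k=2}^nA_0(B)_{(k)},\qquad A_0(B)_{(k)}\cong(E^k/E^{k-1}T)_G,$$
where $o$ is a class of degree one. In particular $A_0(B)$ is torsion-free.
\item[(b)] Let $B$ be irreducible. Then
$$A_0(B)_{(k)}\cong\Hom\big(\Omega^k(B),\ext^k(\RR/\Pi)\big),$$
and the $k$-th component of a point $x$ is the map $\alpha\mapsto\alpha(\bar x)$. The points of class $o$ are dense in $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): By theorem \ref{thm-coinv} the group $A_0(B)$ is the quotient of $\ZZ\oplus(E^+)_\Gamma$ by the elements $\gamma\cdot1-1=\exp(a_\gamma)-1$. By lemma \ref{lemma-origin} we have $(E^+)_\Gamma=(E^+/E^+T)_G$. Its part of degree one is $V_G=0$. The terms $a_\gamma^k/k!$ with $k\geq2$ lie in $E^+T$. So the elements $\exp(a_\gamma)-1$ are already zero in $(E^+)_\Gamma$, and we obtain the decomposition with $o=1$.

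Two admissible origins differ by an element $u\in T$. By the same argument multiplication with $\exp(u)$ is the identity on $E_\Gamma$. So the decomposition does not depend on the choice.

(b): We have $E^k/E^{k-1}T=\ext^kN\otimes\ext^k(\RR/\Pi)$, and $(\ext^kN_\QQ)_G$ is dual to $\Omega^k(B)$. By the formula in construction \ref{constr-exp}, pairing $\exp(x)$ with $\alpha$ gives $\alpha(\bar x)$. The points with $\bar x=0$ have class $o$, and they are dense by remark \ref{rem-dense}.
\end{proof}

\begin{corollary} \label{coro-points}
Let $B$ be irreducible. Two points $x,y\in B$ are rationally equivalent if and only if $\alpha(\bar x)=\alpha(\bar y)$ for all tropical forms $\alpha$ of positive degree. An automorphism of $B$ that acts trivially on the tropical forms acts trivially on $A_0(B)$.
\end{corollary}
\begin{proof}
The first statement is part of theorem \ref{thm-split} (b). An automorphism is given in charts by an integral affine map that normalizes $\Gamma$. This map preserves $T$ and the unique fixed point of $\Gamma$ in $V/T$. So it acts on $\bar x$ by its linear part, and the second statement follows.
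\end{proof}

\section{Intersection of cycles on Calabi--Yau varieties} \label{sec-cy}

\begin{definition}[Tropical Calabi--Yau varieties] \label{def-cy}
We call $B$ a \df{tropical Calabi--Yau variety} if it is irreducible, has the rational homology of a sphere and satisfies $\Omega^k(B)=0$ for $0<k<n$.
\end{definition}

Such a $B$ is orientable. So $G\subseteq\SL(N)$, and a generator $\vol$ of $\ext^nM$ spans $\Omega^n(B)$. Theorem \ref{thm-split} becomes
\begin{equation}\label{eq-cy}
A_0(B)\cong\ZZ\oplus\ext^n(\RR/\Pi),\qquad[x]\longmapsto(1,\;\bar x_1\wedge\dots\wedge\bar x_n).
\end{equation}

\begin{remark} \label{rem-unipotent}
Irreducibility follows from the condition on forms if $B$ is simply connected and the monodromy around each $(n-2)$-cell is unipotent. Indeed, $G$ is then generated by unipotent elements. So the determinant of a $k$-dimensional invariant subspace of $M_\CC$ is an invariant $k$-form, and the space of invariant forms is defined over $\QQ$.
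\end{remark}

\begin{example}[Tropical K3 surfaces] \label{example-k3}
Let $B$ be a $2$-sphere with $24$ focus-focus points, as in \cite{KS}. The group $G$ is generated by $24$ conjugates in $\SL_2(\ZZ)$ of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ whose product is the identity. This is impossible if they all fix the same line. So $\Omega^1(B)=0$, and $B$ is a tropical Calabi--Yau variety.
\end{example}

Let $C_1,\dots,C_r$ be cycles whose codimensions add up to $n$. Assume that no point of $\Delta$ lies on all of them, although each of them may meet $\Delta$. The intersection product of \cite[section 9]{AR} is local, so it defines a $0$-cycle $C_1\cdots C_r$ in $B_0$. By \cite{K,R} it is the stable intersection. This means that the weight of a point $x$ is found by translating the cycles near $x$ by small generic vectors and counting the intersection points that come from $x$. Each of them counts with the product of the weights times $|\det(m_1,\dots,m_n)|$, where the $m_j$ run through lattice bases of the conormal spaces of the cells that meet there.

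We will compute the class of this product by ordinary topology.

\begin{construction}[The topological cycle of a tropical cycle] \label{constr-shadow}
Let $B$ be irreducible and oriented, and let $C$ be a $k$-cycle of codimension $p\geq1$. Orient a $k$-cell $\sigma$ by a basis $u_1,\dots,u_k$ of $N_\sigma$ and set
$$\nu_\sigma:=\vol(u_1,\dots,u_k,\,\cdot\,)\in\ext^pM.$$
This form is the product of a basis of the linear forms that vanish on $N_\sigma$. Therefore $\nu_\sigma(\bar x)\in\ext^p(\RR/\Pi)$ is the same for all $x\in\sigma$. It is also independent of the chart. We obtain a cellular chain with constant coefficients
$$\widehat C:=\sum_\sigma w(\sigma)\,\nu_\sigma(\bar x)\,[\sigma]\;\in\;C_k\big(B;\ext^p(\RR/\Pi)\big).$$
\end{construction}

\begin{lemma} \label{lemma-closed}
The chain $\widehat C$ is closed.
\end{lemma}
\begin{proof}
Let $\tau$ be a $(k-1)$-cell, oriented by a basis $u_2,\dots,u_k$ of $N_\tau$, and let $x$ be in its relative interior. In a system of charts at $x$ consider the linear map
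$$h:N_\QQ\longrightarrow\ext^p(\RR/\Pi),\qquad h(v):=\vol(v,u_2,\dots,u_k,\,\cdot\,)(\bar x).$$
Orient each $\sigma>\tau$ by $v_{\sigma/\tau},u_2,\dots,u_k$. Then the coefficient of $\tau$ in $\partial\widehat C$ is $\pm h(\sum_\sigma w(\sigma)v_{\sigma/\tau})$. Clearly $h$ vanishes on $N_\tau$. For $\gamma\in\Gamma_x$ the map $g_\gamma$ fixes $\vol$, the $u_i$ and $\bar x$. Hence $h\circ g_\gamma=h$, and $h$ vanishes on $K_x$. The balancing condition now shows that the coefficient is zero.
\end{proof}

\begin{proposition}[The top component of a product] \label{prop-top}
Let $B$ be irreducible and oriented, and let $C_1,\dots,C_r$ be cycles of positive codimensions adding up to $n$, with no common point in $\Delta$. Write $C_1\cdots C_r=\sum_x\mu_x[x]$. Then, up to a sign that depends only on the codimensions,
$$\sum_x\mu_x\vol(\bar x)\;\in\;\ext^n(\RR/\Pi)$$
is the intersection number of the homology classes of $\widehat C_1,\dots,\widehat C_r$, the coefficients being multiplied by the exterior product.
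\end{proposition}
\begin{proof}
Choose one subdivision of $B$ that carries all $C_i$, and let $S\subseteq B_0$ be the finite set of vertices lying on all of them. Move each $C_i$ by a small isotopy so that the cycles are in general position. We can do this in such a way that the isotopies are generic translations on fixed neighborhoods of the points of $S$.

The intersection number is a sum over tuples $(\sigma_1,\dots,\sigma_r)$ of maximal cells. A tuple contributes the product of its coefficients times the signed number of intersection points of the moved cells. If the isotopies are small enough, only tuples with a common point $x$ occur. This point lies in $B_0$. In a chart at $x$ the product of the coefficients is
$$\prod_iw(\sigma_i)\cdot(\nu_{\sigma_1}\wedge\dots\wedge\nu_{\sigma_r})(\bar x)=\prod_iw(\sigma_i)\cdot\delta\cdot\vol(\bar x),$$
where the integer $\delta$ is defined by $\nu_{\sigma_1}\wedge\dots\wedge\nu_{\sigma_r}=\delta\vol$.

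Tuples with $\delta=0$ contribute nothing. If $\delta\neq0$, the cells meet in the single point $x\in S$. The moved cells can then only meet near $x$, where they are translates of the original ones. If they do meet, they meet once, and the local intersection number is the sign of $\delta$ times a sign depending only on the codimensions. Up to this last sign the tuple thus contributes $\prod_iw(\sigma_i)\cdot|\delta|\cdot\vol(\bar x)$. By the description of the stable intersection, the contributions at $x$ add up to $\mu_x\vol(\bar x)$.
\end{proof}

\begin{theorem}[Tropical Beauville--Voisin theorem] \label{thm-bv}
Let $B$ be a tropical Calabi--Yau variety of dimension $n$ and let $r\geq2$. Let $C_1,\dots,C_r$ be tropical cycles of positive codimensions adding up to $n$, with no common point in $\Delta$. Then
$$C_1\cdots C_r=\deg(C_1\cdots C_r)\cdot o\qquad\text{in }A_0(B).$$
\end{theorem}
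\begin{proof}
The codimension $p$ of $C_1$ satisfies $0<p<n$. The group $\ext^p(\RR/\Pi)$ is a $\QQ$-vector space and $H_{n-p}(B;\QQ)=0$. So $\widehat C_1$ is a boundary. By proposition \ref{prop-top} the second component of $C_1\cdots C_r$ in (\ref{eq-cy}) vanishes.
\end{proof}

\section{Orbits on hyperk\"ahler varieties} \label{sec-hk}

\begin{definition}[Tropical hyperk\"ahler varieties] \label{def-hk}
We call $B$ a \df{tropical hyperk\"ahler variety} if it is irreducible of dimension $n=2m$ and its ring of tropical forms is generated by a non-degenerate $2$-form $\omega$.
\end{definition}

\begin{example}
A tropical K3 surface $S$ is hyperk\"ahler, and so is its symmetric power $S^m/\mathfrak S_m$, with the diagonals added to the singular locus. Indeed, the linear holonomy of $S$ contains two non-commuting unipotent elements, so it is Zariski dense in $\SL_2$. The linear holonomy of the symmetric power is then dense in $\SL_2^m\rtimes\mathfrak S_m$. This group acts irreducibly, and its invariant forms are the polynomials in the sum of the $m$ area forms.
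\end{example}

In symplectic coordinates over $\QQ$ we put
$$\eta(x):=\omega(\bar x)=\bar x_1\wedge\bar x_2+\dots+\bar x_{2m-1}\wedge\bar x_{2m}\;\in\;\ext^2(\RR/\Pi).$$
Evaluating on the forms $\omega^k/k!$, theorem \ref{thm-split} becomes
\begin{equation}\label{eq-hk}
A_0(B)\cong\bigoplus_{k=0}^m\ext^{2k}(\RR/\Pi),\qquad[x]\longmapsto\sum_{k=0}^m\frac{\eta(x)^k}{k!}.
\end{equation}
In particular $x$ and $y$ are rationally equivalent if and only if $\eta(x)=\eta(y)$. The following definition is modelled on \cite{V2}.

\begin{definition}[The orbit filtration] \label{def-orbit}
For $0\leq i\leq m$ let $S_iB$ be the set of points of $B$ whose rational equivalence class contains all points of some $i$-dimensional rational polytope. Let $S_iA_0(B)$ be the subgroup generated by these points.
\end{definition}

In the algebraic case Voisin conjectures that the corresponding locus has codimension $i$, and that the resulting filtration is opposite to the Bloch--Beilinson filtration.

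\begin{theorem}[Voisin's filtration] \label{thm-voisin}
Let $B$ be a tropical hyperk\"ahler variety of dimension $2m$ and let $0\leq i\leq m$.
\begin{enumerate}
\item[(a)] A point $x$ lies in $S_iB$ if and only if $\eta(x)$ has rank at most $2(m-i)$.
\item[(b)] In each chart $S_iB$ is a dense countable union of coisotropic affine subspaces of codimension $i$.
\item[(c)] We have $S_iA_0(B)=\ZZ o\oplus\bigoplus_{k=1}^{m-i}A_0(B)_{(2k)}$. In particular $S_mA_0(B)=\ZZ o$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a point $x$ in a chart consider the condition
\begin{equation}\label{eq-coiso}
\bar x\in L^\perp\otimes\RR/\Pi\quad\text{for some isotropic subspace }L\subseteq N_\QQ\text{ of dimension }i,
\end{equation}
where $L^\perp$ is taken with respect to $\omega$. Let $W\subseteq N_\QQ$ be the smallest subspace with $\bar x\in W\otimes\RR/\Pi$. Then $\bar x$ embeds $W^*$ into $\RR/\Pi$, so the rank of $\eta(x)$ is the rank of $\omega|_W$. By symplectic linear algebra this rank is at most $2(m-i)$ if and only if $W$ lies in a coisotropic subspace of codimension $i$. Thus (\ref{eq-coiso}) is equivalent to the rank condition in (a).

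Assume (\ref{eq-coiso}). By remark \ref{rem-dense} there is a point $y$ in the interior of a facet with $\bar y=\bar x$. The restriction of $\omega$ to $L^\perp$ factors through $L^\perp/L$. Hence $\eta$ is constant on $y+L_\RR$, and $x\in S_iB$.

Conversely let $x\in S_iB$. Then $\eta$ has the constant value $\eta(x)$ on a rational polytope with direction space $L_\RR$ of dimension $i$. Let $y$ be in its relative interior and $v\in L$. For all small $t$ we get
$$0=\eta(y+tv)-\eta(y)=\bar t\wedge\omega(v,\bar y).$$
Since $\RR/\Pi$ has infinite dimension, this forces $\omega(v,\bar y)=0$. Replacing $y$ by $y+tv'$ with $v'\in L$ we also obtain $\omega(v,v')=0$. So $y$ satisfies (\ref{eq-coiso}), and $\eta(x)=\eta(y)$ has rank at most $2(m-i)$. This proves (a).

Condition (\ref{eq-coiso}) says that $x\in L^\perp_\RR+N\otimes\Pi$. There are countably many $L$, and $N\otimes\Pi$ is countable and dense. This proves (b).

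By (a) and remark \ref{rem-dense}, the images in (\ref{eq-hk}) of the points of $S_iB$ are exactly the products
$$\prod_{j=1}^{m-i}(1+a_j\wedge b_j),\qquad a_j,b_j\in\RR/\Pi.$$
They have no components of degree greater than $2(m-i)$. Setting some of the $a_j$ equal to zero and taking alternating sums, we obtain all $a_1\wedge b_1\wedge\dots\wedge a_k\wedge b_k$ with $k\leq m-i$. This proves (c).
\end{proof}

\begin{example}
Let $B$ be a tropical K3 surface, so that $A_0(B)\cong\ZZ\oplus\ext^2(\RR/\Pi)$. A class is a sum of $g$ points and a multiple of $o$ if and only if its second component has rank at most $2g$. So O'Grady's filtration \cite{OG} becomes the filtration by rank. At a focus-focus point $x$ the element $\bar x$ is fixed by the local monodromy. It therefore lies on the invariant line, and $\eta(x)=0$. Hence the $24$ singular points add up to $24\,o$, in accordance with the formula $c_2=24\,o$ of \cite{BV}.
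\end{example}

\section{Curves in a given homology class} \label{sec-curves}

We write $N$ also for the local system of integral tangent vectors on $B_0$. In the same way the $\Gamma$-modules $F$ and $F^+$ define local systems on $B_0$.

\begin{construction}[Class and moment] \label{constr-moment}
A tropical curve contained in $B_0$ is a sum of bars $[x,y]\otimes wv$, one for each edge, where $v$ is the primitive vector pointing from $x$ to $y$. The balancing condition says that this sum has boundary zero. So the curve has a \df{class} in $H_1(B_0;N)$. Conversely, every finite sum of bars in $B_0$ with boundary zero becomes a tropical curve after subdividing and adding up overlapping edges.

An arbitrary class $c\in H_1(B_0;N)$ is represented by a cycle $\sum_j\rho_j\otimes v_j$, where $\rho_j$ is a path from $x_j$ to $y_j$ inside a convex chart $U_j$ and $v_j\in N$. Its \df{moment} is the linear map
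$$\Omega^2(B)\longrightarrow\RR,\qquad\alpha\longmapsto\sum_j\alpha(v_j,y_j-x_j).$$
\end{construction}

\begin{theorem}[Integral Hodge theorem for curves] \label{thm-curves}
Let $B$ be semisimple. A class $c\in H_1(B_0;N)$ is the class of a tropical curve contained in $B_0$ if and only if its moment is zero.
\end{theorem}
\begin{proof}
The sequence $0\to F^+\to F\to N\to0$ gives an exact sequence
$$H_1(B_0;F)\longrightarrow H_1(B_0;N)\stackrel{\partial}{\longrightarrow}(F^+)_\Gamma.$$
By lemma \ref{lemma-origin} the last group is graded, and its part of degree one is $(\ext^2N\otimes\RR)_G=\Hom(\Omega^2(B),\RR)$. Lifting $v_j$ to $v_j\exp(x_j)$ we find
$$\partial c=\sum_jv_j\big(\exp(x_j)-\exp(y_j)\big).$$
So the component of $\partial c$ of degree one is minus the moment. In particular the moment depends only on $c$. It vanishes for a tropical curve, since then $y_j-x_j$ is parallel to $v_j$.

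Now assume that the moment of $c$ is zero. We compute $\partial c$ a second time, representing $c$ by loops at one base point and lifting the coefficients to $F^0$. This represents $\partial c$ by an element $\sum_l(\gamma_l\cdot u_l-u_l)$ with $\gamma_l\in\Gamma$ and $u_l\in N$. Its component of degree $k\geq2$ is
$$\sum_lg_{\gamma_l}(u_l)\,\frac{a_{\gamma_l}^k}{k!},$$
which lies in $F^+T$. By lemma \ref{lemma-origin} it vanishes in $(F^+)_\Gamma$. Hence $\partial c=0$, and $c$ lifts to a cycle $\sum_j\rho_j\otimes f_j$ with $f_j\in F$. We may assume again that each $\rho_j$ runs from $x_j$ to $y_j$ inside a convex chart $U_j$.

For each end point $z$ choose a convex neighborhood $W_z$ contained in all $U_j$ with $z\in\{x_j,y_j\}$. By lemma \ref{lemma-forces} there are force systems $P_j$ in $W_{x_j}$ and $Q_j$ in $W_{y_j}$ that both map to $f_j$. By the same lemma $Q_j-P_j$ is the boundary of a sum of bars $\beta_j$ in $U_j$. The cycle condition at $z$ says that
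$$\sum_{y_j=z}Q_j-\sum_{x_j=z}P_j$$
maps to zero in $F$. So it is the boundary of a sum of bars $\beta_z$ in $W_z$. Then
$$C:=\sum_j\beta_j-\sum_z\beta_z$$
has boundary zero and is a tropical curve.

It remains to determine its class. Join the points of $P_j$ to $x_j$ and those of $Q_j$ to $y_j$ by segments carrying the corresponding vectors. Since $U_j$ is contractible, $\beta_j$ together with these segments differs by a boundary from $\rho_j\otimes v_j$, where $v_j$ is the image of $f_j$ in $N$. Since $W_z$ is contractible, the segments at $z$ cancel against $\beta_z$ up to a boundary. So the class of $C$ is $c$.
\end{proof}

\begin{corollary}
On a tropical Calabi--Yau variety of dimension at least three, every class in $H_1(B_0;N)$ is the class of a tropical curve with integer weights. On a tropical hyperk\"ahler variety the same holds for exactly those classes whose moment vanishes on $\omega$.
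\end{corollary}
\begin{proof}
In the first case $\Omega^2(B)=0$, and in the second case $\Omega^2(B)=\QQ\,\omega$.
\end{proof}

\end{document}
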